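\documentclass[12pt]{amsart}

\usepackage[a4paper,centering,margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{observation}[subsection]{Observation}

\newcommand{\C}{\mathrm{C}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\WC}{\mathrm{WC}}
\newcommand{\Mm}{\mathrm{M}}
\newcommand{\Ss}{\mathrm{S}}

\title[How few signed circuits suffice?]{How few signed circuits suffice for a uniform oriented matroid?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Las Vergnas asked for the least number $s(U_{r,n})$ of circuits of the uniform matroid whose signs determine each of its orientations. This number is known to lie between a covering number and a connected covering number. We compute it exactly for every $r\ge2$ and all large $n$, and it equals neither. The value is $\lceil\frac{4}{4r+1}\binom nr\rceil$, unless $r=2$ and $n$ is even, when it is $\lceil\frac49\binom n2+\frac n{27}\rceil$.

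We then show that $s(U_{r,n})$ is asymptotic to $\frac{4r+4}{4r+1}$ times the covering number, uniformly over all ranks $r\ge 2$. For general connected matroids we confirm a conjecture of Knauer, Montejano and Ram\'irez Alfons\'in on subgraphs of the base graph.
\end{abstract}

\maketitle

\section{Introduction}

Our terminology follows \cite{Ox} for matroids and \cite{BLSWZ} for oriented matroids. The list of circuits of an (oriented) matroid is highly redundant. Lehman~\cite{Leh} showed that a connected matroid can be recovered from the circuits through any one element, and Hamidoune and Las Vergnas~\cite{HLV} proved the same for the signed circuits of a connected oriented matroid. For the uniform matroid $U_{r,n}$ this takes $\binom{n-1}{r}$ circuits. Las Vergnas asked for the optimum, see \cite[Question~1.1]{CKMR}:

\begin{quote}
\emph{How small can a set of circuits of $U_{r,n}$ be, if any two orientations that agree on it are equal?}
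\end{quote}

\subsection{Scope and results}
We use the framework of Knauer, Montejano and Ram\'irez Alfons\'in~\cite{KMR}. A set $\Ss$ of circuits of a connected orientable matroid $\Mm$ \emph{determines all orientations} of $\Mm$ if no two distinct orientations have the same signed circuits supported on members of $\Ss$. Write {\boldmath$s(\Mm)$} for the least size of such a set, and {\boldmath$\overline s(\Mm)$} for the least $k$ for which every set of $k$ circuits has this property. The graph $B_\Ss$ has the bases of $\Mm$ as vertices; two bases are adjacent if they differ by one exchange and the circuit in their union belongs to $\Ss$.

The general bounds of \cite[Corollary~3.2 and Theorem~3.3]{KMR} are $\WC(\Mm)\le s(\Mm)\le\CC(\Mm)$. Here $\CC(\Mm)$ is the least size of a set $\Ss$ with $B_\Ss$ connected, and $\WC(\Mm)$ is the least size of a set containing a fundamental circuit of each basis whose sign alone can be inverted in some orientation. For uniform matroids these become the bounds of \cite{FR,FRY}, see \cite[Theorem~4.1]{KMR}:
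\begin{equation}\label{eq:old}
\C(n,r+1,r)\le s(U_{r,n})\le\CC(n,r+1,r).
\end{equation}
The \emph{covering number} $\C(n,r+1,r)$ is the least number of $(r+1)$-subsets of an $n$-set needed to cover all $r$-subsets, and $\CC(n,r+1,r)=\CC(U_{r,n})$ is the \emph{connected covering number}. For fixed $r$, R\"odl's theorem~\cite{Ro} and the estimates of \cite{FR} show that the two sides of \eqref{eq:old} are asymptotic to $\frac1{r+1}\binom nr$ and $\frac1r\binom nr$. Our main result closes this gap.

\begin{theorem}\label{thm:main}
For every $r\ge2$ there is $n_0(r)$ such that for all $n\ge n_0(r)$ we have
$$
s(U_{r,n})=\begin{cases}
\left\lceil\dfrac{4}{4r+1}\dbinom nr\right\rceil&\text{if $r\ge3$ or $n$ is odd},\\[12pt]
\left\lceil\dfrac49\dbinom n2+\dfrac n{27}\right\rceil&\text{if $r=2$ and $n$ is even}.
\end{cases}
$$
The right-hand side is a lower bound for all $n\ge r+3$.
\end{theorem}

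Thus both inequalities in \eqref{eq:old} are asymptotically strict. In particular, the estimate $\frac1{r+1}\binom nr$ for $s(U_{r,n})$ mentioned in \cite[Section~4]{KMR} holds only up to a constant factor. We do not obtain an explicit $n_0(r)$, nor exact values when $r$ grows with $n$. We do obtain the asymptotic relation to the covering number in the whole range.

\begin{theorem}\label{thm:range}
For all $1\le r\le n-1$ we have
\begin{equation}\label{eq:cc}
\CC(n,r+1,r)\le\Big(1+\frac{2\ln(r+1)+3}{r+1}\Big)\C(n,r+1,r).
\end{equation}
Moreover, as $n\to\infty$, uniformly for $2\le r\le n-1$,
$$s(U_{r,n})=(1+o(1))\,\frac{4r+4}{4r+1}\,\C(n,r+1,r).$$
\end{theorem}

Now let $\Mm=(E,\C)$ be any connected matroid, with circuit set $\C$ and $|E|\ge2$. Let {\boldmath$\lambda(\Mm)$} be the least size of a set $\Ss\subseteq\C$ for which $B_{\C\setminus\Ss}$ is disconnected. For orientable $\Mm$ it is proved in \cite[Theorem~3.4]{KMR} that $\overline s(\Mm)\le|\C|+1-\min(\lambda(\Mm),|E|-r(\Mm))$, and the authors conjecture that the second term always attains the minimum. This is the case.

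\begin{theorem}\label{thm:lambda}
Every connected matroid $\Mm=(E,\C)$ with $|E|\ge2$ satisfies $\lambda(\Mm)=|E|-r(\Mm)$. Hence $\overline s(\Mm)\le|\C|+1-|E|+r(\Mm)$ if $\Mm$ is orientable.
\end{theorem}

By the lower bound in \cite[Theorem~3.4]{KMR}, this is the exact value of $\overline s(\Mm)$ as soon as some orientation has a basis whose sign alone can be inverted.

\subsection{Motivations and connections}
The following earlier work is closest to ours.
\medskip

$\bullet$ Connected coverings were introduced by Forge and Ram\'irez Alfons\'in~\cite{FR}. Chappelon, Knauer, Montejano and Ram\'irez Alfons\'in~\cite{CKMR} improved their constructions and noted that $\CC(n,r+1,r)\le2\C(n,r+1,r)-1$. A connected covering has at least $(\binom nr-1)/r$ members, so it cannot reach the value in Theorem~\ref{thm:main} for large $n$.
\medskip

$\bullet$ Forge, Ram\'irez Alfons\'in and Yeun~\cite{FRY} studied the simultaneous inversion of several bases, and found a disconnected covering that determines all orientations. As remarked in \cite{KMR}, it is larger than a smallest connected covering. We take up their idea. In our optimal coverings almost every component consists of just four circuits.
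\medskip

$\bullet$ Our upper bound uses two existence theorems from Design Theory, due to Glock, K\"uhn, Lo and Osthus~\cite{GKLO} and to Keevash~\cite{K2}. Random greedy embeddings like the one in Section~\ref{sec:suns} are standard in that area. Covering numbers also appear in a related problem on unsigned circuits, studied by B\'erczi, Boros and Makino~\cite{BBM}.
\medskip

$\bullet$ By taking complements, $\C(n,n-k+1,n-k)$ is the least number of $(k-1)$-subsets of an $n$-set such that every $k$-subset contains one. Theorem~\ref{thm:range} therefore shows that the asymptotics of $s$ in fixed corank $k$ is equivalent to Tur\'an's problem for the complete $(k-1)$-uniform hypergraph on $k$ vertices.

\subsection{Organization of the paper}
Section~\ref{sec:basic} restates the problem in terms of products of two chirotopes and introduces suns, our basic sets of four circuits. In Section~\ref{sec:general}, which is independent of the rest, we prove Theorem~\ref{thm:lambda}.

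Section~\ref{sec:lower} contains the lower bounds of Theorem~\ref{thm:main} (Propositions~\ref{prop:lower} and~\ref{prop:even}). In Section~\ref{sec:suns} we build a sparse family of suns that determines the relative signs of all the bases it covers (Proposition~\ref{prop:seed}).

In Section~\ref{sec:upper} we complete this family to an optimal covering, and prove Theorems~\ref{thm:main} and~\ref{thm:range}.

\section{Basic definitions}\label{sec:basic}

Outside Section~\ref{sec:general}, $E$ is the ground set of $U_{r,n}$, and $r\ge2$ unless stated otherwise. We write $A+x$ and $A-x$ for adding and removing an element. An \emph{$r$-graph} $G$ is a set of $r$-sets, and $\Delta(G)$ is the largest number of its members containing a common $(r-1)$-set. The circuits of $U_{r,n}$ are the $(r+1)$-sets, also called \emph{blocks}. The \emph{shadow} $\partial\Ss$ of a set of blocks consists of the $r$-sets contained in one of them.

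If $\chi,\chi'$ are chirotopes of uniform oriented matroids of rank $r$ on the same ground set, then $\sigma=\chi\chi'$ is a $\pm1$-valued function on unordered $r$-sets. We call it a \emph{difference}, and we call the $r$-graph $\sigma^{-1}(-1)$ \emph{invertible}. The negative of a difference is a difference, and so is its restriction to a smaller ground set. If $|A|=r-2$, contracting $A$ shows that $uv\mapsto\sigma(A+u+v)$ is a difference of rank $2$.

A signed circuit $C$ on $\{e,e',b_2,\dots,b_r\}$ satisfies $C_eC_{e'}=-\chi(e,b_2,\dots,b_r)\chi(e',b_2,\dots,b_r)$. So two orientations agree on a block exactly when $\sigma$ is constant on its $r$-subsets, and they are equal exactly when $\sigma$ is constant. We say that $\sigma$ \emph{respects} $\Ss$ if it is constant on each component of $B_\Ss$.

\begin{observation}\label{obs}
A set $\Ss$ of blocks determines all orientations of $U_{r,n}$ if and only if every difference that respects $\Ss$ is constant.
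\end{observation}

A \emph{permutation graph} has as edges the pairs on which two linear orders of its vertex set disagree. These graphs have transitive orientations, and the class is closed under induced subgraphs, complements and disjoint unions, see \cite{Gol}. It contains all caterpillars, and so all forests on at most six vertices. It also contains all graphs with at most four edges.

\begin{lemma}\label{lem:rank2}
Let $r=2$. Every permutation graph with vertices in $E$ is invertible. Conversely, if $\sigma$ is a difference and $w\in E$, then the pairs $uv\subseteq E-w$ with $\sigma(uv)\sigma(uw)\sigma(vw)=-1$ form a permutation graph.
\end{lemma}

\begin{proof}
The chirotopes of two configurations of vectors $(1,t_u)$ and $(1,t'_u)$ differ exactly on the pairs that $t$ and $t'$ order differently. This proves the first claim. For the second, recall that chirotopes of rank $2$ are realizable. Reorienting an element in $\chi$ or in $\chi'$ does not change the triple product. We may therefore assume that $w$ is represented by $(0,1)$ in both, and each other $u$ by $(1,t_u)$ and $(1,t'_u)$. The triple product is then the sign of $(t_u-t_v)(t'_u-t'_v)$.
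\end{proof}

Let $|A|=r-2$ and take six further elements. The \emph{sun} $(A;x_1,x_2,x_3;y_1,y_2,y_3)$ consists of the four blocks obtained by adding $A$ to the triangles
$$x_1x_2x_3,\qquad y_1x_2x_3,\qquad x_1y_2x_3,\qquad x_1x_2y_3.$$
Its shadow has $4r+1$ members, and the four blocks connect them. The nine pairs inside these triangles are its \emph{edges}. The six other pairs are $x_iy_i$ and $y_iy_j$, and their unions with $A$ form the \emph{net} of the sun.

\begin{lemma}\label{lem:sun}
No difference takes one value on the net of a sun and the opposite value on all nine sets $A+u+v$ with $uv$ an edge. In particular, a difference that respects a sun and equals $1$ on its net equals $1$ on its shadow.
\end{lemma}

\begin{proof}
Contract $A$, restrict to the six elements, and assume by negation that the value on the net is $1$. For $w=y_1$ the graph in Lemma~\ref{lem:rank2} is the chordless cycle $x_1y_2x_2x_3y_3$. It has no transitive orientation.
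\end{proof}

\section{General bounds}\label{sec:general}

Let $\Mm$ be a connected matroid with at least two elements, and colour its bases red and blue, using both colours. Call a set of size $r(\Mm)+1$ \emph{mixed} if it contains bases of both colours, and call its unique circuit mixed as well. Mixed sets exist because the base graph is connected. We use the standard fact that the fundamental circuits of any basis of $\Mm$ cover $E$ and have a connected intersection graph, see \cite{Ox}.

\begin{lemma}\label{lem:mixed}
Every element $e$ lies in a mixed circuit.
\end{lemma}

\begin{proof}
There are a mixed set $X$ and circuits $D_0,\dots,D_k$ such that $D_0\subseteq X$, $e\in D_k$, consecutive circuits meet, and $|D_i\setminus X|\le1$ for all $i$. Indeed, we can use fundamental circuits of a basis in $X$. Choose all of these with $k$ minimum, and suppose $k\ge1$. Then $e\notin D_0$, the circuits $D_2,\dots,D_k$ avoid $D_0$, and $D_1\setminus X$ is a single element $g$.

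The dual $\Mm'$ of $\Mm|(X+g)$ has rank $2$, and $D_0,D_1$ are distinct intersecting cocircuits of it. Hence $D_1\setminus D_0$ is the parallel class of $g$ in $\Mm'$, and $D_0$ is the union of the other parallel classes, of which there are at least two. Colour each basis of $\Mm'$ like its complement in $X+g$. Since $X$ is mixed, there are $a,b\in D_0$ such that $\{g,a\}$ and $\{g,b\}$ have different colours. Join $a$ to $b$ by a sequence in $D_0$ in which consecutive elements form bases of $\Mm'$. Some element $a'$ of this sequence lies in bases of both colours.

Thus $X'=X+g-a'$ is mixed, and its circuit contains $D_1\setminus D_0$. This circuit contains $e$ if $k=1$, and meets $D_2$ otherwise. Also $|D_i\setminus X'|\le1$ for $i\ge2$, as $a'\notin D_i$. This contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
Put $d=|E|-r(\Mm)$. Removing the $d$ fundamental circuits of a basis isolates it, so $\lambda(\Mm)\le d$.

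Suppose that $B_{\C\setminus\Ss}$ is disconnected. Colour one component red and the rest blue. Then all mixed circuits belong to $\Ss$. Take a mixed set $B+e_1$ with $B$ a basis. Order $E\setminus B$ as $e_1,\dots,e_d$ so that each fundamental circuit after the first meets an earlier one. The restriction to $B\cup\{e_1,\dots,e_i\}$ consists of a connected matroid and some coloops, and it has bases of both colours. Coloops play no role in Lemma~\ref{lem:mixed}, so this restriction has a mixed circuit through $e_i$. For $i=1,\dots,d$ these circuits are distinct, and hence $|\Ss|\ge d$.
\end{proof}

\section{Uniform oriented matroids: lower bounds}\label{sec:lower}

The lower bound in \eqref{eq:old} comes from inverting a single basis. The next lemma inverts much larger sets. All orientations constructed in this section are realizable.

\begin{lemma}\label{lem:cone}
Let $A\subseteq E$ have size $r-1$, and let $\Gamma$ be a permutation graph on a set $V\subseteq E\setminus A$. Then the following $r$-graph is invertible:
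$$\{A+v: v\in V\}\ \cup\ \{A-a+u+v: a\in A,\ uv\in\Gamma\}.$$
\end{lemma}

\begin{proof}
Given $j$ real functions on $E\setminus A$ and an ordered $j$-subset $Z$, write $[\cdots]_Z$ for the determinant of their values on $Z$. We first choose functions $h,h',f_0$. On $V$ let $f_0=1$ and $h>0>h'$, where $h$ and $h'$ induce two linear orders defining $\Gamma$. Outside $V$ let $h=h'=1$, and let $f_0$ take distinct values close to $0$. Then the following numbers are nonzero, and
\begin{itemize}
\item[(a)] $h(v)$ and $h'(v)$ have opposite signs exactly when $v\in V$;
\item[(b)] $[h,f_0]_{uv}$ and $[h',f_0]_{uv}$ have opposite signs exactly when $uv\in\Gamma$.
\end{itemize}
Perturb $h,h',f_0$ slightly and choose $f_2,\dots,f_{r-2}$ so that all their values are algebraically independent. Put $f_1=h'-h$. Then $[h,f_0,\dots,f_{j-1}]_Z\ne0$ whenever $|Z|=j+1\le r$.

Identify $A$ with $\{1,\dots,r-1\}$, and set $g_a=\sum_{k=0}^{r-2}(\varepsilon a)^kf_k$ for a small $\varepsilon>0$. Represent $a\in A$ by the $a$th unit vector of $\mathbb R^r$, and $z\notin A$ by $(g_1(z),\dots,g_{r-1}(z),h(z))$. Consider an $r$-set $(A\setminus A')\cup Z$, where $A'\subseteq A$ has size $j$ and $Z\subseteq E\setminus A$. Up to a sign depending only on this set, its determinant is
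$$[h,(g_a)_{a\in A'}]_Z=\varepsilon^{\binom j2}\Big([h,f_0,\dots,f_{j-1}]_Z\prod_{a<a'\text{ in }A'}(a'-a)+O(\varepsilon)\Big).$$
Form a second configuration by using $h'=h+f_1$ as the last coordinate. For $j\ge2$ the leading term does not change. For $j=0$ and $j=1$ its sign changes as described in (a) and (b).
\end{proof}

\begin{proposition}\label{prop:lower}
Let $n\ge r+3$. If $\Ss$ determines all orientations of $U_{r,n}$, then every component of $B_\Ss$ is the shadow of at least four blocks of $\Ss$. Consequently, $s(U_{r,n})\ge\frac4{4r+1}\binom nr$.
\end{proposition}

\begin{proof}
Consider a component with $m$ blocks, where $m=0$ means an isolated basis. Order the blocks so that each after the first shares an $r$-set with an earlier one. This shows that the component has at most $rm+1$ bases.

If $1\le m\le3$, it also shows that the blocks contain a common $(r-1)$-set $A$. Removing $A$ from them gives the edges of a graph $\Gamma$, which is a permutation graph since $m\le 3$. The component is exactly the $r$-graph of Lemma~\ref{lem:cone}. The same holds for $m=0$, with $\Gamma$ a single vertex. Since $\binom nr\ge\binom{r+3}3>3r+1$, inverting the component gives a nonconstant difference respecting $\Ss$. This contradicts Observation~\ref{obs}.

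So $m\ge4$ and $rm+1\le\frac{4r+1}4m$. Now sum over the components.
\end{proof}

In rank $2$ there is an additional parity obstruction. A \emph{$2$-tree} is obtained from an edge by repeatedly adding a new vertex joined to both ends of an existing edge. A vertex is \emph{odd} if its degree is odd.

\begin{lemma}\label{lem:2tree}
Let $\Gamma$ be a $2$-tree that is not a permutation graph. If $\Gamma$ has six vertices, then none is odd. If it has seven, then at most two are odd.
\end{lemma}

\begin{proof}
No vertex is adjacent to all others, since deleting it would leave a forest on at most six vertices, and $\Gamma$ would be a permutation graph. The vertices of degree $2$ are pairwise nonadjacent, and there are at least two of them. Deleting them leaves a $2$-tree $\Gamma'$ on three, four or five vertices. Let $L$ be the multiset of edges of $\Gamma'$ to which they were attached. Every vertex of degree $2$ in $\Gamma'$ lies on a member of $L$.

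If $\Gamma'$ is a triangle, then all its edges occur in $L$, and the claim holds.

Suppose that $\Gamma'$ consists of two triangles $auv$ and $buv$. If $\Gamma$ has seven vertices and more than two are odd, then $a,b,u,v$ are all odd. Up to symmetry this forces $L=\{au,uv,vb\}$. Then $\Gamma$ is the inversion graph of the permutation $3724615$, with $(u,a,b,v)=(1,2,6,7)$. If $\Gamma$ has six vertices, then $L=\{au,vb\}$ up to symmetry, and $\Gamma$ is an induced subgraph of the same graph. Both are excluded.

If $\Gamma'$ has five vertices, then $|L|=2$, so $\Gamma'$ has only two vertices of degree $2$. Thus $\Gamma'$ consists of a path $p_1p_2p_3p_4$ and a vertex $u$ joined to all of it. Up to symmetry, $L$ is $\{p_1p_2,p_3p_4\}$ or $\{p_1u,p_3p_4\}$. In the first case only $p_1$ and $p_4$ are odd. In the second, $\Gamma$ is the inversion graph of $4273615$, with $(u,p_1,p_2,p_3,p_4)=(1,4,3,7,6)$.
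\end{proof}

\begin{proposition}\label{prop:even}
For even $n\ge6$ we have $s(U_{2,n})\ge\frac49\binom n2+\frac n{27}$.
\end{proposition}

\begin{proof}
Let $\Ss$ determine all orientations. If $B_\Ss$ is connected, then $|\Ss|\ge(\binom n2-1)/2$, which suffices. Otherwise, view a component as a graph $\Gamma$ with $e$ edges, formed by $m\ge4$ triangles of $\Ss$. It has at most $m+2$ vertices, and it is a $2$-tree if it has exactly $m+2$. By Lemma~\ref{lem:rank2} and Observation~\ref{obs}, it is not a permutation graph. We claim that it has at most $3(9m-4e)$ odd vertices.

If $e\le2m$, then $3(9m-4e)\ge3m\ge m+2$. So let $e=2m+1$, in which case the claimed bound is $3(m-4)$. For $m\ge7$ this is at least $m+2$. For $m=6$ it could fail only if $\Gamma$ had eight odd vertices, but a $2$-tree on eight vertices has a vertex of degree $2$. For $m\in\{4,5\}$ the graph has exactly $m+2$ vertices, since otherwise its complement has at most four edges. Lemma~\ref{lem:2tree} then gives the claim.

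The components partition the edges of $K_n$, so every vertex is odd in one of them. Summing gives $n\le3(9|\Ss|-4\binom n2)$.
\end{proof}

\section{Packings of suns}\label{sec:suns}

A \emph{packing} $P$ is a set of suns with pairwise disjoint shadows. We write $\partial P$ for the union of these shadows; a difference respects $P$ if it is constant on each of them. Let $I$ be an $r$-graph disjoint from $\partial P$. We call $(I,P)$ a \emph{forcing pair} if every difference that respects $P$ and equals $1$ on $I$ also equals $1$ on $\partial P$. Here the ground set may be any finite set containing the vertices involved.

A single sun and its net form a forcing pair, but they have the same vertices. We first show how to pass information to a new vertex.

\begin{lemma}\label{lem:flower}
For every $r$-set $B$ and every $v\in B$ there is a forcing pair $(I,P)$, on $B$ and eleven new vertices, such that $B\in\partial P$ and no member of $I$ contains $v$.
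\end{lemma}

\begin{proof}
Write $B=A+v+w_1$. Take new vertices $w_2,w_3$ and $a_j,b_j,c_j$ for $j=1,2,3$. With indices modulo $3$, let $P$ consist of the suns
$$T_j=(A;\,v,w_j,a_j;\,w_{j+1},b_j,c_j).$$
Their edge sets are disjoint, and hence so are their shadows. Let $I$ consist of the sets $A+p+p'$, where $p,p'$ are two of the twelve vertices $w_j,a_j,b_j,c_j$ and $pp'$ is not an edge of any of the three suns.

Let $\sigma$ respect $P$ and equal $1$ on $I$. The only member of the net of $T_j$ outside $I$ is $A+v+w_{j+1}\in\partial T_{j+1}$. By Lemma~\ref{lem:sun}, if $\sigma=-1$ on $\partial T_j$, then $\sigma=-1$ on $\partial T_{j+1}$, and so on all of $\partial P$. But then $\sigma=-1$ on the net of the sun $(A;c_1,c_2,c_3;w_1,w_2,w_3)$, whose nine edges all give members of $I$. This contradicts Lemma~\ref{lem:sun}.
\end{proof}

Next we construct a forcing pair that reproduces its own input on a disjoint vertex set, and covers one further basis.

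\begin{lemma}\label{lem:link}
There is a forcing pair $(J,P^*)$ on a finite disjoint union $W\cup W'\cup B\cup Z$, with $|B|=r$, such that
\begin{itemize}
\item[(i)] $J$ is an $r$-graph on $W$, and a bijection $W\to W'$ maps it to an $r$-graph $J'$;
\item[(ii)] $J'\cup\{B\}\subseteq\partial P^*$;
\item[(iii)] every other member of $\partial P^*$ lies in $W$ or meets $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Given a forcing pair $(I,P)$ and a vertex $v$, we can \emph{eliminate} $v$ as follows. For each $e\in I$ containing $v$, take a pair $(I_e,P_e)$ from Lemma~\ref{lem:flower} for $e$ and $v$, with its own new vertices. Add $P_e$ to $P$, and replace $e$ in $I$ by the members of $I_e$. Every member of $I_e\cup\partial P_e$ other than $e$ contains a new vertex, so the result is again a forcing pair. The vertex $v$ no longer occurs in $I$, and old vertices that did not occur in $I$ still do not.

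Start with $(\{B_0\},\emptyset)$ for an $r$-set $B_0$, and eliminate the vertices of $B_0$ in turn. In a second stage, eliminate all vertices created in the first stage. Call the result $(I,P)$. Its vertex set is a disjoint union $B_0\cup Y\cup Z_0$, where $Y=\bigcup I$. The suns of the first stage lie in $B_0\cup Z_0$, and those of the second stage avoid $B_0$. Hence $B_0\in\partial P$, and every other member of $\partial P$ lies in $Y$ or meets $Z_0$.

We now form many copies of $(I,P)$ that share their inputs. Put $k=|I|$ and $t=k+1$. For $z\in\{1,\dots,t\}^I$ and $v\in Y\cup Z_0$ define
$$\phi_z(v)=\big(v,\ (z_e)_{e\in I,\ v\notin e}\big).$$
Let $W$, $Z$ and $J$ be the unions over all $z$ of $\phi_z(Y)$, $\phi_z(Z_0)$ and $\phi_z(I)$. For $e\in I$ the set $\phi_z(e)$ does not depend on $z_e$, so $|J|\le kt^{k-1}<t^k$. On the other hand, $z$ can be read off from $\phi_z(v)$ for any $v\in Z_0$. It can also be read off from $\phi_z(f)$ for any $r$-set $f\subseteq Y$ outside $I$, since each $e\in I$ misses a vertex of $f$. Such a set $\phi_z(f)$ is not in $J$.

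Take a disjoint copy $(W',J')$ of $(W,J)$ and a new $r$-set $B$. As $|J|+1\le t^k$, we can choose distinct vectors $z(g)$ for $g\in J'\cup\{B\}$. Extend $\phi_{z(g)}$ by a bijection $B_0\to g$, and let $P^*$ be the union of the packings $\phi_{z(g)}(P)$. By the previous paragraph their shadows are disjoint from each other and from $J$. Each of them forms a forcing pair with a subset of $J$, and (i)--(iii) follow.
\end{proof}

We arrange copies of this pair in a long cycle. A difference that respects them and is constant on one copy of $J$ is then constant all the way round. There are so few oriented matroids that a random placement provides such a copy for every difference at once.

\begin{proposition}\label{prop:seed}
There are $0<\gamma<1$ and $K\ge1$, depending only on $r$, such that the following holds for $0<\eta\le\gamma/K$ and $n$ large in terms of $r$ and $\eta$. Let $R\subseteq X$ be $r$-graphs on $E$ with
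$$\Delta(X)\le\gamma n,\qquad\Delta(R)\le\eta n,\qquad|R|\ge n^{r-1/2}.$$
Then there is a packing $P$ on $E$ with $\partial P\cap X=R$ and $\Delta(\partial P)\le K\eta n$, such that every difference on $E$ respecting $P$ is constant on $\partial P$.
\end{proposition}

\begin{proof}
Let $\ell$ be the number of vertices in Lemma~\ref{lem:link}. By Ramsey's theorem and averaging, there is $0<\rho<1$ with the following property for large $n$. For every two-colouring of $\binom Er$, at least $\rho n^{|W|}$ injections $W\to E$ have a \emph{monochromatic} image, meaning that all its $r$-subsets have the same colour. Put
$$\gamma=\frac{\rho}{2^{\ell+3}\ell},\qquad K=18\ell(2\ell+1)^{r-1}.$$

Let $m=|R|$. Take copies $(J_j,P_j)$ of $(J,P^*)$, indexed modulo $m$, and identify $(W'_j,J'_j)$ with $(W_{j+1},J_{j+1})$. The $j$th copy has vertex set $V_j=W_j\cup W_{j+1}\cup B_j\cup Z_j$. Inside $W_{j+1}$ the shadow $\partial P_j$ consists of $J_{j+1}$, which $\partial P_{j+1}$ avoids. So the shadows $\partial P_j$ are disjoint. Let $H$ be their union. Each member of $H$ is some $B_j$, or lies in some $W_j$, or lies in some $V_j$ and meets $Z_j$.
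\smallskip

\emph{The placement.} We define a random map $\psi$ from $\bigcup V_j$ to $E$. First map the sets $B_j$ bijectively onto the distinct members of $R$. Then treat $W_1,\dots,W_m,Z_1,\dots,Z_m$ in $2m$ rounds. At the start of a round, let $U$ be the set of images of members of $H$ completed in earlier rounds, and stop if $\Delta(U)>\gamma n$. Otherwise map the vertices of the round one at a time, uniformly at random subject to two rules: $\psi$ stays injective on every $V_j$, and no newly completed member of $H$ is mapped into $X\cup U$. At each step this excludes at most
$$2\ell+2^\ell\cdot2\gamma n\le\frac{\rho n}{2\ell}\le\frac n2$$
values. Members completed in the same round lie in a common $V_j$, so they also get distinct images. If the process does not stop, then $P=\bigcup\psi(P_j)$ is a packing with $\partial P\cap X=R$.
\smallskip

\emph{Degrees.} Fix an $(r-1)$-set $f\subseteq E$. Let $\mathcal E_j$ be the event that $f\subseteq\psi(V_j)$ for the final, possibly partial, map $\psi$. Put $\pi_j=(2\ell/n)^{|f\setminus\psi(B_j)|}$. Each random choice takes any given value with conditional probability at most $2/n$. So for indices with pairwise disjoint sets $V_j$, the probability that all their events occur is at most the product of their $\pi_j$. A set $g\subseteq f$ lies in at most $\eta n^{r-|g|}$ members of $R$, whence
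$$\sum_j\pi_j\le\sum_{g\subseteq f}\eta n^{r-|g|}(2\ell/n)^{r-1-|g|}=(2\ell+1)^{r-1}\eta n=:\mu.$$
Split the indices into three classes, each with pairwise disjoint sets $V_j$. The probability that at least $t=\lceil6\mu\rceil$ events of a given class occur is at most $\mu^t/t!\le2^{-t}$. Thus, with probability $1-o(1)$, every $f$ lies in at most $18\mu$ sets $\psi(V_j)$. It then lies in at most $18\ell\mu=K\eta n\le\gamma n$ images of members of $H$. In this case the process does not stop, and $\Delta(\partial P)\le K\eta n$.
\smallskip

\emph{Differences.} Fix a difference $\sigma$ on $E$, and condition on the history before the round of $W_j$. If this round takes place, it has at least $(1-\rho/2)n^{|W|}$ possible outcomes, each of probability at least $n^{-|W|}$. So $\psi(W_j)$ is monochromatic under $\sigma$ with probability at least $\rho/2$. The probability that all rounds take place and no $\psi(W_j)$ is monochromatic is therefore at most $\exp(-\rho m/2)$.

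A uniform chirotope of rank $2$ is given by a linear order and a reorientation, and one of rank $r$ is given by its contractions by all $(r-2)$-sets. Hence there are at most $(2^nn!)^{2n^{r-2}}=\exp(O(n^{r-1}\log n))$ differences. Since $m\ge n^{r-1/2}$, some outcome satisfies the degree bound and has a monochromatic $\psi(W_j)$ for every difference.

Take this outcome, and let $\sigma$ respect $P$. After negation, $\sigma=1$ on $\psi(J_j)$ for some $j$. Then $\sigma=1$ on $\psi(\partial P_j)$, which contains $\psi(J_{j+1})$. Going round the cycle gives $\sigma=1$ on $\partial P$.
\end{proof}

\section{Uniform oriented matroids: upper bounds}\label{sec:upper}

We will cover the remaining bases by suns whose nets are already determined. Call a tuple $(G_i)$ of disjoint $r$-graphs on $E$ \emph{$(c,h)$-typical with densities} $(d_i)$ if, for all distinct $(r-1)$-sets $f_1,\dots,f_k$ with $k\le h$ and all indices $i_1,\dots,i_k$,
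$$|\{v\in E: f_j+v\in G_{i_j}\text{ for all }j\}|=(1\pm c)\,d_{i_1}\cdots d_{i_k}\,n.$$
The \emph{degree} of a set in an $r$-graph is the number of members containing it.

\begin{theorem}[{\cite[Theorem~1.1]{GKLO}}]\label{thm:gklo}
For every nonempty $r$-graph $F$ and $0<d\le1$ there are $c>0$ and $h$ such that the following holds for large $n$. Let $G$ be $(c,h)$-typical with density $d$. Suppose that, for $0\le i<r$, the degree of each $i$-set in $G$ is divisible by the greatest common divisor of the degrees of $i$-sets in $F$. Then $G$ can be partitioned into copies of $F$.
\end{theorem}

We also need Keevash's decomposition theorem for coloured hypergraphs \cite[Theorem~7.4]{K2}, see also \cite{K3}. We state it for two colours and the complete complex. A red/blue $r$-multigraph is regarded as an integer vector indexed by pairs consisting of an $r$-set and a colour.

\begin{theorem}[\cite{K2}]\label{thm:keevash}
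For $q>r$ there are $h_0$ and $\omega_0>0$ such that for each $0<\omega<\omega_0$ there is $c_0>0$ for which the following holds for large $n$. Let $\mathcal H$ be a family of red/blue $r$-graphs on $\{1,\dots,q\}$, and let $G$ be a red/blue $r$-multigraph on $E$ with multiplicities less than $1/\omega$. Let $H$ range over $\mathcal H$ and $\phi$ over the injections $\{1,\dots,q\}\to E$. Suppose that
\begin{itemize}
\item[(K1)] $G$ is an integer linear combination of the vectors $\phi(H)$;
\item[(K2)] the pairs $(H,\phi)$ with $\phi(H)\le G$ have weights $y_{H,\phi}\in[\omega n^{r-q},\omega^{-1}n^{r-q}]$ with $\sum y_{H,\phi}\,\phi(H)=(1\pm c_0)G$ in each coordinate;
\item[(K3)] for every red/blue $r$-graph on a set $V$ of at most $h_0$ vertices and every $V_0\subseteq V$ containing none of its members, each injection $V_0\to E$ has at least $\omega n^{|V\setminus V_0|}$ extensions to a colour-preserving embedding into $G$.
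\end{itemize}
Then $G$ is a sum of vectors $\phi(H)$.
\end{theorem}

Call an $r$-graph \emph{divisible} if its size is a multiple of $4r+1$ and, when $r=2$, all its vertex degrees are even. This is the condition of Theorem~\ref{thm:gklo} when $F$ is the shadow of a sun. For $r=2$ that is clear. For $r\ge3$, the vertices $y_1$, $x_1$ and $a\in A$ have degrees $r$, $3r-2$ and $4r-3$, with greatest common divisor $1$. For $2\le i<r$, an $i$-subset of a block has degree $r+1-i$ if it contains $y_1$, while an $i$-subset of $A+x_2+x_3$ containing $x_2,x_3$ has degree $2(r+1-i)-1$. These two numbers are coprime.

\begin{proposition}\label{prop:complete}
For all $0<d_1,d_2\le1$ there are $c>0$ and $h$ such that the following holds for large $n$. If $(G_1,G_2)$ is $(c,h)$-typical with densities $(d_1,d_2)$ and $G_1$ is divisible, then $G_1=\partial P$ for a packing $P$ all of whose nets lie in $G_2$.
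\end{proposition}

\begin{proof}
Let $q=r+4$. Let $H_1$ consist of the shadow of a sun in red and its net in blue. Let $H_2$ be the complete blue $r$-graph on $q$ vertices, and let $H_3$ be $H_2$ with one member removed. Let $G$ consist of $G_1$ in red and of $G_2$ in blue with multiplicity $\nu=\lceil1/d_2\rceil$. We apply Theorem~\ref{thm:keevash} with $\mathcal H=\{H_1,H_2,H_3\}$. The copies of $H_1$ in the resulting sum give $P$.

By Theorem~\ref{thm:gklo}, some sum of vectors $\phi(H_1)$ has red part $G_1$. Its blue part can be corrected at will, since each blue unit vector has the form $\phi(H_2)-\phi(H_3)$. This gives (K1).

For $h\ge2^{h_0}$ and $c\le1/2$, embedding one vertex at a time gives (K3) for every $\omega$ that is small in terms of $r,d_1,d_2$.

For (K2), let $H_i$ have $a_i$ red and $b_i$ blue members. Give each of its embeddings the weight $w_i/(r!\,d_1^{a_i}d_2^{b_i}n^4)$, where
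$$w_1=\frac{d_1}{4r+1},\qquad w_2=w_3=\frac{\nu d_2-6w_1}{2\binom qr-1}>0.$$
Again count embeddings one vertex at a time, taking $h\ge 2^q$. Up to a factor $1+O(c)+o(1)$, each member of $G_1$ receives total weight $w_1a_1/d_1=1$, and each member of $G_2$ receives $\sum_iw_ib_i/d_2=\nu$. It remains to choose $\omega$ small in terms of $r,d_1,d_2$, and then $c$ small in terms of $c_0$.
\end{proof}

Two further \emph{pieces} will take care of divisibility. The \emph{excess} of a set $\Ss$ of blocks is $(4r+1)|\Ss|-4|\partial\Ss|$. It is additive over sets with disjoint shadows, and a sun has excess $0$.
\medskip

$\bullet$ An \emph{extended sun} is a sun together with a block $A+x_1+x_2+z$, where $z$ is a new vertex. It has excess $1$. For $r=2$ its odd vertices are $x_1$ and $x_2$.
\medskip

$\bullet$ For $r=2$, a \emph{band} consists of the triangles
$$zua,\quad uab,\quad ubv,\quad uvc,\quad vcd,\quad vdz,$$
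and its vertex set includes one further, isolated vertex $w$. It has $13$ edges, excess $2$, and the six odd vertices $a,b,c,d,u,v$.

\begin{lemma}\label{lem:pieces}
Let a difference respect a piece $Q$ and equal $1$ on all $r$-subsets of its vertex set outside $\partial Q$. Then it equals $1$ on $\partial Q$.
\end{lemma}

\begin{proof}
The difference is constant on $\partial Q$. For an extended sun apply Lemma~\ref{lem:sun}. If the value on a band were $-1$, then Lemma~\ref{lem:rank2} at $w$ would give a transitive orientation of the graph $\partial Q$. In such an orientation, the edges from a vertex to two nonadjacent neighbours both leave it or both enter it. The nonadjacent pairs not involving $w$ are $ud,va,zb,zc,ac,ad,bc,bd$. They form a connected graph on the neighbourhood of each of $z,u,v$. So each of these three vertices is a source or a sink, which is impossible in the triangle $zuv$.
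\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds are Propositions~\ref{prop:lower} and~\ref{prop:even}. Let $n$ be large, let $s_0$ be the claimed value, and put $N=\binom nr$ and $\kappa=(4r+1)s_0-4N$. We construct a set $\Ss$ of excess $\kappa$ with $\partial\Ss=\binom Er$ that determines all orientations. It then has size $s_0$.
\smallskip

\emph{The pieces.} We first place pieces of total excess $\kappa$ in $E$. Any two will share at most one vertex, and every vertex will lie in at most two of them.

If $r\ge3$, then $0\le\kappa\le4r$, and we take $\kappa$ vertex-disjoint extended suns.

If $r=2$ and $n$ is odd, then $0\le\kappa\le8$. Since $(2n-1)^2=8N+1\equiv1-2\kappa\pmod9$, we have $\kappa\notin\{1,2\}$. If $\kappa=0$ we take no pieces. Otherwise we take $\kappa$ extended suns whose pairs $x_1x_2$ form a cycle and whose other vertices are all distinct and off this cycle.

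If $r=2$ and $n$ is even, then $n/3\le\kappa<n/3+9$. We take $n/2-\kappa$ bands and $3\kappa-n$ extended suns. They have total excess $\kappa$ and exactly $n$ odd vertices, which we map bijectively to $E$. Their $n/3+O(1)$ other vertices are mapped greedily to distinct elements of $E$. At each step only $O(1)$ further elements are excluded by injectivity on each piece and by the condition on intersections.

Let $D$ be the union of the shadows of the pieces, and let $D'$ consist of the other $r$-subsets of their vertex sets. No $r$-set lies in the vertex sets of two pieces, and $\Delta(D\cup D')=O(1)$. If the pieces have $m_0$ blocks in all, then $4(N-|D|)=(4r+1)(s_0-m_0)$. For $r=2$, all degrees in $D$ have the parity of $n-1$. Hence $\binom Er\setminus D$ is divisible.
\smallskip

\emph{The suns.} Take $\gamma$ and $K$ from Proposition~\ref{prop:seed}, and put $p_1=\gamma/4$. Take $c$ and $h$ from Proposition~\ref{prop:complete} for the densities $(1-p_1,p_1)$. Choose $p_0>0$ with
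$$p_0\le\frac{\gamma}{4K},\qquad h(2K+1)p_0<c\,p_1^h.$$
Put $D'$ into an $r$-graph $R_0$. Put each $r$-set outside $D\cup D'$ independently into $R_0$, $R_1$ or $G$, with probabilities $p_0$, $p_1$ and $1-p_0-p_1$. By Chernoff's bound, for any fixed $h'$ we can choose an outcome that is $(o(1),h')$-typical with these densities. We take $h'$ large enough for both uses of Proposition~\ref{prop:complete} below.

Make $R_1$ divisible by moving members from $G$ to $R_1$. For $r\ge3$ at most $4r$ are needed. For $r=2$, Dirac's theorem gives a Hamiltonian path in $G$. We move a subset of its edges to make all degrees in $R_1$ even, and then move a cycle of suitable length between $3$ and $11$. The degrees of $(r-1)$-sets change by $O(1)$, so typicality is preserved.

Proposition~\ref{prop:seed}, with $R=R_0$, $X=R_0\cup R_1\cup D$ and $\eta=2p_0$, gives a packing $P_0$ with $R_0\subseteq\partial P_0\subseteq R_0\cup G$ and $\Delta(\partial P_0)\le2Kp_0n$. Proposition~\ref{prop:complete} for $(R_1,R_0)$ gives a packing $P_1$ with shadow $R_1$ and nets in $R_0$. What remains is
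$$G'=G\setminus\partial P_0=\tbinom Er\setminus(D\cup\partial P_0\cup\partial P_1),$$
which is divisible. The counts in the definition of typicality for $(G',R_1)$, with densities $(1-p_1,p_1)$, deviate from their targets by at most $h(2K+1)p_0n+o(n)$. All targets are at least $p_1^hn$, so this pair is $(c,h)$-typical. Proposition~\ref{prop:complete} gives a packing $P_2$ with shadow $G'$ and nets in $R_1$.
\smallskip

Let $\Ss$ consist of the blocks of $P_0$, $P_1$, $P_2$ and the pieces. It has shadow $\binom Er$ and excess $\kappa$. Let $\sigma$ be a difference respecting $\Ss$. By the choice of $P_0$ we may assume that $\sigma=1$ on $\partial P_0$, and in particular on $R_0\supseteq D'$. Lemma~\ref{lem:pieces} gives $\sigma=1$ on $D$. Lemma~\ref{lem:sun} gives $\sigma=1$ on $R_1$, and then on $G'$. So $\sigma$ is constant, and Observation~\ref{obs} finishes the proof.
\end{proof}

It remains to treat large ranks, where a greedy argument is enough.

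\begin{proof}[Proof of Theorem~\ref{thm:range}]
For $n=r+1$ both covering numbers equal $1$. Let $n\ge r+2$, and put $N=\binom nr$ and $L=2N/(r+1)^2>1$. Let $\Ss$ be a covering for which $B_\Ss$ has $k$ components, and choose one block in each component. Every chosen block shares exactly one basis with $(r+1)(n-r-1)$ other $(r+1)$-sets, and there are $N(n-r)/(r+1)$ sets of size $r+1$ in all. So some $(r+1)$-set contains bases from at least
$$k\,\frac{(r+1)^2}{N}\cdot\frac{n-r-1}{n-r}\ge\frac kL$$
components. Adding it to $\Ss$ leaves $k'\le k-k/L+1$ components, that is, $k'-L\le(1-1/L)(k-L)$.

Start with a smallest covering. It has at most $N/(r+1)$ components. After $\lceil L\ln(r+1)\rceil$ steps at most $L+N/(r+1)^2=3L/2$ components remain. Since the base graph is connected, at most $3L/2-1$ further blocks join them. In total we have added at most
$$L\Big(\ln(r+1)+\frac32\Big)=\frac{2\ln(r+1)+3}{r+1}\cdot\frac N{r+1}$$
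blocks. As $\C(n,r+1,r)\ge N/(r+1)$, this proves \eqref{eq:cc}.

Now let $\varepsilon>0$. By \eqref{eq:old} and \eqref{eq:cc} there is $r_0$ such that, for all $n>r>r_0$, the ratio of $s(U_{r,n})$ to $\frac{4r+4}{4r+1}\C(n,r+1,r)$ is within $\varepsilon$ of $1$. For each of the finitely many ranks $2\le r\le r_0$, R\"odl's theorem~\cite{Ro} gives $\C(n,r+1,r)=(1+o(1))N/(r+1)$, so the ratio tends to $1$ by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
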